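# Classification of $E_0$-Semigroups via the Regular Module of a Product System

Claude

*Autonomous unpublished manuscript*

**Abstract.** Skeide classified the $E_0$-semigroups on algebras $\mathscr B^a(E)$, up to stable cocycle conjugacy, by continuous product systems of correspondences. We give a short proof that covers unital $C^*$-algebras and arbitrary $W^*$-algebras at once. The main step, the construction of an $E_0$-semigroup from a product system, is reduced to extending one isometry to a unitary.

## 1 Introduction

An *$E_0$-semigroup* is a semigroup $\vartheta=(\vartheta_t)_{t\ge0}$ of unital endomorphisms, here of the algebra $\mathscr B^a(E)$ of adjointable operators on a Hilbert $\mathcal B$-module $E$. It gives factorizations $E\cong E\odot E_t$, and the correspondences $E_t$ form a *product system*. The classification theorem says that this system is a complete invariant and that every full system occurs. The hard part is the second assertion, *existence*.

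**Historical introduction.** For Hilbert spaces, the invariant and the first existence proof are Arveson's [Arv89, Arv90]. Liebscher [Lie09] found a second proof, and then two short ones appeared. Skeide [Ske06] first dilates the discrete subsystem $(E_n)$, tensors the result with $\int_0^1E_\alpha\,d\alpha$, and lets time act modulo $1$. Arveson [Arv06] fixes a unit vector in $E_1$ and takes the sections that are eventually periodic with respect to it, modulo those that eventually vanish. Both methods have been extended to other semigroups [MS17, Sun24, HS25].

Skeide adapted Arveson's method to unital $C^*$-algebras in [Ske07] and to $W^*$-algebras in [Ske16, Appendix B.1]. The memoir [Ske16] also introduces stable cocycle conjugacy and proves the classification. These are the works closest to ours.

**Methodological introduction.** Consider a product system of Hilbert spaces. It acts from the left and from the right on $\Lambda=\int_0^\infty E_\alpha\,d\alpha$, and the two actions commute. The right action gives only a nonunital endomorphism semigroup, because $\Lambda E_t$ misses the sections supported in $(0,t)$.

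Let $S$ be left multiplication by a unit vector of $E_1$, and let $E\supset\Lambda$ be the space of the minimal unitary extension of $S$. The right action commutes with $S$, so it extends to $E$. Since $S\Lambda\subset\overline{\operatorname{span}}\,\Lambda E_1$ and $S$ is now invertible, $E=\overline{\operatorname{span}}\,EE_1$. So the extended semigroup is unital.

This is the whole construction, also for modules. It needs no dilation of the discrete subsystem, no arithmetic modulo $1$, no quotient of periodic sections, and no sections with jumps. Continuity is checked on compactly supported continuous sections, where it is just uniform continuity.

The ingredients are known. The nonunital semigroup on $\Lambda$ is classical; see the discussion in [Ske23, Section 1]. The use of a unit vector at time $1$ comes from [Ske06, Arv06], and the passage to multiples when there is none comes from [Ske09]. Carrying commuting operators along a unitary extension is an old device [SF70, Chapter I]. Our contribution is to combine them in this way. Sections 2–5 and 7 follow the ideas of [Ske16], with one proof serving both cases.

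**Results.** We treat two cases.

- In the *$C^*$-case*, $\mathcal B$ is a unital $C^*$-algebra. The $E_0$-semigroups are strict and act on countably generated full Hilbert modules, and the product systems are countably generated.
- In the *$W^*$-case*, $\mathcal B$ is any $W^*$-algebra. The $E_0$-semigroups are normal and act on strongly full $W^*$-modules. There is no countability assumption.

Let $E^I$ be the direct sum of copies of $E$ indexed by $I$, countable in the $C^*$-case. The *amplification* $\vartheta^I$ acts entrywise on the matrices in $\mathscr B^a(E^I)$. We call $\vartheta$ and $\vartheta'$ *stably unitary cocycle conjugate* if, for some $I$, there are:

- a strongly continuous family of unitaries $u_t\in\mathscr B^a(E^I)$ with $u_{s+t}=u_t\vartheta^I_t(u_s)$;
- an isomorphism $\mathscr B^a(E^I)\to\mathscr B^a(E'^I)$, strict in both directions in the $C^*$-case, carrying $u_t\vartheta_t^I(\cdot)u_t^*$ to $\vartheta'^I_t$.

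The conjugacy is *inner* if the isomorphism is implemented by a unitary $E^I\to E'^I$.

**1.1 Theorem** ([Ske16, Theorems 9.4, 12.4, 12.5]). *In both cases, passing from a strongly continuous $E_0$-semigroup to its product system induces a bijection*

1. *for fixed $\mathcal B$, from stable unitary cocycle inner conjugacy classes onto isomorphism classes of full continuous product systems;*
2. *for varying $\mathcal B$, from stable unitary cocycle conjugacy classes onto Morita equivalence classes of full continuous product systems.*

Section 4 defines the map. Section 5 shows that it is well defined and injective on classes, and Section 6 that it is surjective. Part 2 follows in Section 7. We do not revisit the application to Markov semigroups in [Ske16].

**To the reader.** We use Dini's theorem, the basic theory of Hilbert modules [Pas73, Rie74], and two further results, each once:

- Kasparov's theorem [Kas80]: $M\oplus\mathcal B^{\mathbb N}\cong\mathcal B^{\mathbb N}$ for every countably generated Hilbert $\mathcal B$-module $M$.
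- A weakly continuous one-parameter semigroup of bounded operators on a Banach space is strongly continuous [EN06, Theorem I.1.6].

We write $xy^*$ for the operator $z\mapsto x\langle y,z\rangle$, and $|x|=\langle x,x\rangle^{1/2}$. An *isometry* is a module map preserving inner products. A *unit vector* satisfies $|x|=\mathbf 1$.

## 2 About continuity

**2.1 Convention.** In the $C^*$-case, a *module* is a Hilbert module, and $p$ denotes its norm. In the $W^*$-case, modules, completions, direct sums and tensor products are the self-dual ones, and left actions are normal. There $p$ runs through the seminorms
$$p_\varphi(x)=\varphi(\langle x,x\rangle)^{1/2},\qquad \varphi\in\mathcal B_*^+ .$$
Topological terms refer to these seminorms. A subset is *total* if it generates a dense submodule, and $M$ is *full* if $\langle M,M\rangle$ is total in $\mathcal B$. A family of operators $a_t$ is *strongly continuous* if every $t\mapsto a_tx$ is continuous. An $E_0$-semigroup is strongly continuous if every family $\vartheta_t(a)$ is.

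Continuous functions are bounded on compact sets, by uniform boundedness. Thus, in the $W^*$-case, our "continuous" and "full" are the "strongly continuous" and "strongly full" of [Ske16].

We use the following standard facts freely. A pre-Hilbert module is dense in its completion. Isometries extend to completions and have closed range. We have $p(ax)\le\|a\|p(x)$ for adjointable $a$, and $x\mapsto x\odot y$ is continuous. In the $W^*$-case, closed submodules are complemented and adjointable maps have polar decompositions.

Lemmas 2.2 and 2.4 below are standard arguments for continuous fields [Dix77, Chapter 10].

**2.2 Lemma.** *Let $M_t\subset M$ be submodules, and let $w_t\colon M_t\to N$ be module maps with $p(w_tx)\le Cp(x)$ for all $t,p,x$. Let $\Gamma$ be a set of continuous functions $t\mapsto z_t\in M_t$ whose values are total in each $M_t$. If $t\mapsto w_tz_t$ is continuous for all $z\in\Gamma$, then $t\mapsto w_ty_t$ is continuous for every continuous $t\mapsto y_t\in M_t$.*

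*Proof.* We may assume that $\Gamma$ is closed under the module operations. Given $t,p,\varepsilon$, choose $z\in\Gamma$ with $p(y_t-z_t)<\varepsilon$. This inequality persists near $t$, so $\limsup_{s\to t}p(w_sy_s-w_ty_t)\le2C\varepsilon$. ∎

**2.3 Definition.** A *product system* $E^\odot$ is a family of $\mathcal B$-correspondences $(E_t)_{t\ge0}$ with an associative product inducing bimodule unitaries $E_s\odot E_t\to E_{s+t}$. Here $E_0=\mathcal B$, which multiplies by the module operations. The system is *full* if every $E_t$ is.

A *continuous* product system also has isometries $i_t\colon E_t\to\widehat E$ into a fixed module. Let $CS$ be the set of *continuous sections*, those $y=(y_t)$ for which $t\mapsto i_ty_t$ is continuous. We require:

- every element of every $E_t$ is a value of some $y\in CS$;
- $(s,t)\mapsto i_{s+t}(y_sz_t)$ is continuous for all $y,z\in CS$.

An *isomorphism* is a multiplicative family of bimodule unitaries, the identity at $t=0$, that sends continuous sections to continuous sections.

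The inverse of an isomorphism is again one: apply Lemma 2.2 with $\Gamma$ the image of $CS$. Taking $s=0$ in the second axiom shows that $CS$ is invariant under the left action of $\mathcal B$.

**2.4 Lemma.** *Let $Z\in CS$ have compact support in a relatively open set $U\subset\mathbb R_+$. Let $\Gamma$ be a set of continuous sections over $U$ whose values are total in each fibre. Given $p$ and $\varepsilon$, there are finitely many $f_k\in C_c(U)$ and $z^k\in\operatorname{span}\Gamma\mathcal B$ with*
$$\sup_\alpha p\Big(Z_\alpha-\sum_kf_k(\alpha)z^k_\alpha\Big)\le\varepsilon .$$

*Proof.* Cover $\operatorname{supp}Z$ by finitely many open sets $U_k\subset U$ on which $p(Z_\alpha-z^k_\alpha)<\varepsilon$ for suitable $z^k$. Choose $0\le f_k\in C_c(U_k)$ with $\sum f_k\le1$, and with equality on $\operatorname{supp}Z$. Then $Z-\sum f_kz^k=\sum f_k(Z-z^k)$. ∎

**2.5 Observation.** In the $C^*$-case, call $E^\odot$ *countably generated* if countably many continuous sections have total values in each fibre. Multiply these sections by countably many scalar functions and apply Lemma 2.4. This shows that the condition is equivalent to that of [Ske16], namely that $CS$ has a countable subset which is total for locally uniform convergence.

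Also, in this case every $E_t$ has a unit vector, so fullness is automatic [Ske07]. Indeed, take $y\in CS$ with $y_0=\mathbf 1$. Then $y_t|y_t|^{-1}$ is a unit vector for small $t$, and products of unit vectors are unit vectors.

## 3 Stable isomorphism of modules

The results of this section are known; see [BGR77] and [Ske09].

**3.1 Lemma.** *Let $N$ be a full module and $M$ any module, countably generated in the $C^*$-case. Then $M$ is isomorphic to a direct summand of some $N^J$. In particular, some $N^J$ has a unit vector.*

*Proof.* In the $C^*$-case, the dense ideal $\operatorname{span}\langle N,N\rangle$ contains $\mathbf 1$. So $\langle x,y\rangle=\mathbf 1$ for some $x,y\in N^n$. Then $\mathbf 1\le\|x\|^2\langle y,y\rangle$, and $y|y|^{-1}$ is a unit vector. Hence $\mathcal B^{\mathbb N}$ is a summand of $N^{\mathbb N}$, and Kasparov's theorem applies.

In the $W^*$-case, take a maximal family of nonzero partial isometries $w_j\colon M\to N$ with orthogonal initial projections. Suppose all $w_j$ annihilate some $x\ne0$. By fullness, $y\langle x,x\rangle\ne0$ for some $y\in N$, and the polar part of $yx^*$ enlarges the family. So $\sum w_j^*w_j=\mathrm{id}_M$, and $x\mapsto(w_jx)_j$ is an isometry into $N^J$. ∎

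**3.2 Corollary.** *If $E$ and $E'$ are full, and countably generated in the $C^*$-case, then $E^I\cong E'^I$ for some $I$.*

*Proof.* For sufficiently large infinite $I$, each of $A=E^I$ and $A'=E'^I$ is a summand of the other and is isomorphic to its own double. Thus $A\cong A'\oplus R\cong A'\oplus A'\oplus R\cong A'\oplus A$. By symmetry, $A'\cong A\oplus A'$. ∎

## 4 $E_0$-Semigroups, product systems, and left dilations

**4.1 Definition** ([Ske07]). A *left dilation* of $E^\odot$ to a full module $E$ is a family of unitaries $v_t\colon E\odot E_t\to E$, written $x\odot y\mapsto xy$, such that $(xy)z=x(yz)$ and $v_0$ is the module action. It is *continuous* if $t\mapsto xy_t$ is continuous for all $x\in E$ and $y\in CS$. It *induces* the strict (normal) $E_0$-semigroup given by
$$\vartheta_t(a)(xy)=(ax)y\qquad(y\in E_t).$$

**4.2 Lemma.** *A left dilation is continuous as soon as $t\mapsto xy_t$ is continuous for all $y\in CS$ and all $x$ in a total set. It then induces a strongly continuous semigroup.*

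*Proof.* Since $(xb)y_t=x(by_t)$, the elements $x'$ with the stated property form a dense submodule. For arbitrary $x$, the function
$$s\mapsto p(xy_s-x'y_s)=p(|x-x'|\,y_s)$$
is continuous. At a given $t$ we can make it smaller than $\varepsilon$ by the choice of $x'$. Then $\limsup_{s\to t}p(xy_s-xy_t)\le2\varepsilon$.

For the second claim, apply Lemma 2.2 to $w_t=\vartheta_t(a)$ and the functions $t\mapsto xy_t$. ∎

The next construction is from [Bha96, Ske02].

**4.3 Proposition.** *Let $\vartheta$ be a strongly continuous $E_0$-semigroup on $\mathscr B^a(E)$, and let $\zeta\in E$ be a unit vector. Put $F_t=\vartheta_t(\zeta\zeta^*)E$, identify $F_0=\zeta\mathcal B$ with $\mathcal B$, and define*
$$xy=\vartheta_t(x\zeta^*)y,\qquad by=(\zeta b)y\qquad(x\in E,\ y\in F_t,\ b\in\mathcal B).$$

1. *With the inclusions $F_t\subset E$, this is a full continuous product system, countably generated if $E$ is. The product is a continuous left dilation to $E$ that induces $\vartheta$.*
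2. *If a left dilation of another system $E^\odot$ induces $\vartheta$, then $y\mapsto\zeta y$ is an algebraic isomorphism $E^\odot\to F^\odot$. It is an isomorphism of continuous systems if that dilation is continuous.*

*Proof.* 1. The definitions give
$$\langle xy,x'y'\rangle=\langle y,\langle x,x'\rangle y'\rangle,\qquad \vartheta_t(a)(xy)=(ax)y,\qquad \vartheta_t(xx'^*)z=x\big(\vartheta_t(\zeta x'^*)z\big).$$
The vectors in the third formula are total, by strictness (normality). So $x\odot y\mapsto xy$ is unitary, and $F_t$ is full because $E$ is. In the second formula, $a=\vartheta_s(\zeta\zeta^*)$ shows that $F_sF_t$ is total in $F_{s+t}$. The choice $a=\vartheta_s(x'\zeta^*)$ gives associativity, which includes left linearity as the case $x'=\zeta b$.

The continuous sections $t\mapsto\vartheta_t(\zeta\zeta^*)x$ pass through every point. If $x$ runs through a total set, their values are total in every fibre.

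It remains to show that $(s,t)\mapsto y_sz_t$ is continuous for every continuous $y\colon\mathbb R_+\to E$ and every $z\in CS$. Fix $(s_0,t_0)$ and put $d_s=y_s-y_{s_0}$. Then
$$y_sz_t-y_{s_0}z_{t_0}=\vartheta_t(y_s\zeta^*)(z_t-z_{t_0})+(\vartheta_t-\vartheta_{t_0})(y_{s_0}\zeta^*)z_{t_0}+\vartheta_t(d_s\zeta^*)z_{t_0}.$$
As $(s,t)\to(s_0,t_0)$, the first two terms tend to $0$. In the $C^*$-case so does the third.

In the $W^*$-case, put $\psi=\varphi(\langle z_{t_0},\cdot\,z_{t_0}\rangle)$ and $c_s=\zeta\langle d_s,d_s\rangle\zeta^*$. The $c_s$ are locally bounded and tend to $0$ $\sigma$-weakly. We have
$$p_\varphi\big(\vartheta_t(d_s\zeta^*)z_{t_0}\big)^2=\psi(\vartheta_t(c_s))\le\|\psi\circ\vartheta_t-\psi\circ\vartheta_{t_0}\|\,\|c_s\|+\psi(\vartheta_{t_0}(c_s)).$$
This tends to $0$, because the predual semigroup is weakly, hence strongly, continuous. (Compare [Ske16, Appendix A.2].)

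2. Now write products with respect to the given dilation. The map $y\mapsto\zeta y$ is an isometry into $F_t$. It is onto because $\vartheta_t(\zeta\zeta^*)(xy)=\zeta(\langle\zeta,x\rangle y)$. Moreover, $\vartheta_t(x\zeta^*)(\zeta y)=xy$. Taking $x=\zeta b$ gives left linearity, and taking $x=\zeta y'$ with $y'\in E_s$ gives multiplicativity. The last claim follows from Definition 4.1. ∎

**4.4 Observation.** Amplification preserves strong continuity. Indeed, place $x\in E$ in the $j$th summand of $E^J$. The function $t\mapsto\vartheta^J_t(a)x$ has continuous coordinates $\vartheta_t(a_{ij})x$, and its inner square is $\langle x,\vartheta_t((a^*a)_{jj})x\rangle$. So the seminorm of its tail outside a finite set of coordinates is continuous in $t$. At a given $t$ that tail can be made small, so the function is continuous. Lemma 2.2 extends this to all of $E^J$.

Likewise, a continuous left dilation inducing $\vartheta$ acts coordinatewise on $E^J$. The result is continuous by Lemma 4.2, and it induces $\vartheta^J$.

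As in [Ske16], *the product system of $\vartheta$* is obtained by applying Proposition 4.3 to an amplification whose module has a unit vector (Lemma 3.1). Any two amplifications have a common further amplification. So Proposition 4.3 and Observation 4.4 show that the choices do not matter, and give the following.

**4.5 Corollary.** *The product system of $\vartheta$ is isomorphic to $E^\odot$ if and only if some amplification of $\vartheta$ is induced by a continuous left dilation of $E^\odot$.*

## 5 Stable unitary cocycle inner conjugacy

**5.1 Theorem.** *Two strongly continuous $E_0$-semigroups are stably unitary cocycle inner conjugate if and only if their product systems are isomorphic.*

*Proof.* Let $\vartheta$ be induced by a continuous left dilation $v$ of $E^\odot$ to $E$. For any unitaries $u_t\in\mathscr B^a(E)$, put $x*y=u_t(xy)$ for $y\in E_t$. For $y\in E_s$ and $z\in E_t$,
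$$(x*y)*z=u_t\vartheta_t(u_s)(xyz),\qquad x*(yz)=u_{s+t}(xyz).$$
So $*$ is a left dilation exactly when $u$ is a cocycle, and it then induces $u_t\vartheta_t(\cdot)u_t^*$. By Lemma 2.2, $*$ is continuous exactly when $u$ is strongly continuous. Every left dilation $v'$ of $E^\odot$ to $E$ has this form, with $u_t=v'_tv_t^*$.

Suppose $\vartheta$ and $\vartheta'$ are stably unitary cocycle inner conjugate. After amplifying and identifying the modules, we may assume that $\vartheta$ is as above and that $\vartheta'_t=u_t\vartheta_t(\cdot)u_t^*$. Then $*$ is a continuous left dilation of the same system inducing $\vartheta'$, and Corollary 4.5 applies.

Conversely, suppose the systems are isomorphic. By Corollaries 4.5 and 3.2, suitable amplifications are induced by continuous left dilations $v,v'$ of one system to isomorphic modules. Identify these modules and take $u_t=v'_tv_t^*$. ∎

## 6 Existence of $E_0$-semigroups

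Let $E^\odot$ be a full continuous product system. Let $\Lambda_0$ be the set of continuous sections with compact support in $(0,\infty)$, with inner product
$$\langle X,Y\rangle=\int_0^\infty\langle X_\alpha,Y_\alpha\rangle\,d\alpha .$$
The integral is taken in norm in the $C^*$-case and $\sigma$-weakly in the $W^*$-case. The completion $\Lambda$ of $\Lambda_0$ is the *regular module*. Clearly,
$$p(X)^2\le\int_0^\infty p(X_\alpha)^2\,d\alpha.\tag{6.1}$$

For $X\in\Lambda_0$ and $y\in E_t$, define
$$(Xy)_\alpha=X_{\alpha-t}\,y,\qquad(yX)_\alpha=y\,X_{\alpha-t}\qquad(\alpha\ge t),$$
and let both sections vanish for $\alpha<t$. They belong to $\Lambda_0$ by Definition 2.3, and $(yX)z=y(Xz)$. Translation invariance of the integral gives $\langle Xy,X'y'\rangle=\langle y,\langle X,X'\rangle y'\rangle$. Hence right multiplication extends to an associative family of isometries $\Lambda\odot E_t\to\Lambda$.

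**6.1 Lemma.**

1. *$\Lambda$ is full. In the $C^*$-case it is countably generated if $E^\odot$ is.*
2. *The map $t\mapsto Xy_t$ is continuous for $X\in\Lambda_0$ and $y\in CS$.*
3. *$E_1\Lambda_0\subset\overline{\operatorname{span}}\,\Lambda E_1$.*

*Proof.* 1. Take $y\in CS$ with $y_0=\mathbf 1$, and real $f_n\in C_c(0,1/n)$ with $\int f_n^2=1$. Then $\langle f_ny,f_ny\rangle\to\mathbf 1$ in norm ($\sigma$-weakly), so $\Lambda$ is full.

Now let $z$ run through a countable generating set of sections. Let $f$ run through countable uniformly dense subsets of the spaces $C_c(0,n)$, $n\in\mathbb N$. By Lemma 2.4 and (6.1), the sections $fz$ are total in $\Lambda$.

2. The function $(\alpha,t)\mapsto i_\alpha(Xy_t)_\alpha$ is continuous on $\{\alpha\ge t\}$ and zero on $\{\alpha\le t\}$, so it is continuous. For $t$ in a compact interval it has compact support and is therefore uniformly continuous. Apply (6.1).

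3. An element of $E_1\Lambda_0$ has compact support in a bounded interval $U\subset(1,\infty)$. Apply Lemma 2.4 to the sections $\alpha\mapsto z_{\alpha-1}y$, where $z\in CS$ and $y\in E_1$. Their values are total in $E_\alpha\cong E_{\alpha-1}\odot E_1$. Multiplying such a section by $f\in C_c(U)$ gives $(f(\cdot+1)z)\,y\in\Lambda_0E_1$. Now use (6.1). ∎

**6.2 Theorem.** *Every full continuous product system has a continuous left dilation. In the $C^*$-case, the module can be chosen countably generated if the system is.*

*Proof.* By Lemma 3.1 there are $\xi_j\in E_1$ $(j\in J)$ with $\sum_j\langle\xi_j,\xi_j\rangle=\mathbf 1$. In the $C^*$-case we take a single unit vector (Observation 2.5). For $X\in\Lambda_0$,
$$\sum_j\langle\xi_jX,\xi_jX\rangle=\sum_j\int_0^\infty\big\langle X_\alpha,\langle\xi_j,\xi_j\rangle X_\alpha\big\rangle\,d\alpha=\langle X,X\rangle .\tag{6.2}$$
When $J$ is infinite, apply a normal state and use Dini's theorem on the increasing net of finite partial sums.

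Choose a nonempty set $I$ with a bijection $J\times I\cong I$; if $J$ is a point, let $I$ be a point. Put $L=\Lambda^I$, with the coordinatewise right multiplication by $E^\odot$. On finitely supported families in $\Lambda_0$, define
$$S(X_i)_{i\in I}=(\xi_jX_i)_{(j,i)\in J\times I}.$$
By (6.2), $S$ extends to an isometry $L\to L$. Associativity and Lemma 6.1(3) give
$$S(\ell y)=(S\ell)y\quad(\ell\in L,\ y\in E_t),\qquad\qquad SL\subset\overline{\operatorname{span}}\,LE_1 .\tag{6.3}$$

Let $E$ be the completed inductive limit of
$$L\xrightarrow{\ S\ }L\xrightarrow{\ S\ }L\xrightarrow{\ S\ }\cdots .$$
It comes with isometries $\kappa_n\colon L\to E$ such that $\kappa_{n+1}S=\kappa_n$ and $\bigcup_n\kappa_nL$ is dense. By the first part of (6.3), the formula
$$(\kappa_n\ell)\,y=\kappa_n(\ell y)$$
is well defined. It gives an associative family of isometries $v_t\colon E\odot E_t\to E$. By the second part of (6.3),
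$$\kappa_nL=\kappa_{n+1}SL\subset\overline{\operatorname{span}}\,EE_1\qquad\text{for all }n .$$
So $v_1$ is onto, and by iteration so is $v_m$ for every $m\in\mathbb N$. For $t\le m$ the total set $(EE_{m-t})E_t$ lies in the range of $v_t$. Hence every $v_t$ is unitary.

The module $E$ is generated by copies of $\Lambda$, countably many in the $C^*$-case. So fullness and the countability claim follow from Lemma 6.1(1). Continuity follows from Lemmas 6.1(2) and 4.2. ∎

By Lemma 4.2 and Corollary 4.5, the induced $E_0$-semigroup is strongly continuous and has product system $E^\odot$, including the continuous structure. Together with Theorem 5.1, this proves Theorem 1.1(1).

**6.3 Example.** For the trivial system $E_t=\mathbb C$, we have $\Lambda=L^2(0,\infty)$, and $S$ is the shift by $1$. The construction gives $E=L^2(\mathbb R)$ with the translations $v_t$.

**6.4 Observation.** The same argument proves the $W^*$-classification without continuity conditions [Ske16, Theorem 11.11], over $\mathbb R_+$ or $\mathbb N_0$. Take $\Lambda=\bigoplus_{\alpha\ge0}E_\alpha$ and omit all statements about continuity. This module is full because it contains $E_0$, and Lemma 6.1(3) reduces to $E_1E_\alpha\subset E_{\alpha+1}=\overline{\operatorname{span}}\,E_\alpha E_1$.

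## 7 Conjugate $E_0$-semigroups and Morita equivalent product systems

A *Morita equivalence* $M$ from $\mathcal B$ to $\mathcal C$ is a full $\mathcal C$-module with an isomorphism of $\mathcal B$ onto its compact operators, or onto $\mathscr B^a(M)$ in the $W^*$-case. In the $C^*$-case $M$ is finitely generated, since its identity is compact.

The standard identifications $M\odot M^*=\mathcal B$ and $M^*\odot M=\mathcal C$ make $M^*\odot E^\odot\odot M$ a product system. They also show that $a\mapsto a\odot\mathrm{id}_M$ is an isomorphism $\mathscr B^a(E)\to\mathscr B^a(E\odot M)$, strict in both directions in the $C^*$-case. Let $\vartheta^M$ be the image of $\vartheta$ under it. If $\vartheta$ is strongly continuous, so is $\vartheta^M$: apply Lemma 2.2 to the constant functions $x\odot m$.

**7.1 Lemma.** *If $\vartheta$ has product system $E^\odot$, then $\vartheta^M$ has product system $M^*\odot E^\odot\odot M$. The sections $t\mapsto m^*\odot y_t\odot m'$ with $y\in CS$ are continuous.*

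*Proof.* After amplification, $\vartheta$ is induced by a continuous left dilation, and $E\odot M$ has a unit vector $\eta$. For $x\in E\odot M$ we have $x\odot m^*\in E$. The formula
$$x\,(m^*\odot y\odot m')=\big((x\odot m^*)\,y\big)\odot m'$$
defines a left dilation inducing $\vartheta^M$. By Proposition 4.3(2), multiplication by $\eta$ identifies the two systems. The same formula with $x=\eta$ gives the continuity. ∎

By Lemma 2.2, these sections determine the continuous structure, which therefore depends only on $E^\odot$ and $M$. It is the structure used in [Ske16, Remark 9.5]. Two continuous systems are *Morita equivalent* if one is isomorphic to such a transform of the other.

The last lemma is a case of the representation theory in [MSS06].

**7.2 Lemma.** *Let $E$ have a unit vector $\zeta$, and let $F$ be a full $\mathcal C$-module. Let $\pi\colon\mathscr B^a(E)\to\mathscr B^a(F)$ be an isomorphism, strict in both directions in the $C^*$-case. Then $\pi(a)=U(a\odot\mathrm{id}_M)U^*$ for a Morita equivalence $M$ and a unitary $U\colon E\odot M\to F$.*

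*Proof.* Put $M=\pi(\zeta\zeta^*)F$, with left action $b\mapsto\pi(\zeta b\zeta^*)$. As in Proposition 4.3, $U(x\odot m)=\pi(x\zeta^*)m$ is a unitary implementing $\pi$, and $M$ is full. The left action maps $\mathcal B$ isomorphically onto the corner $\mathscr B^a(M)$ of $\mathscr B^a(F)$. This settles the $W^*$-case.

In the $C^*$-case, let $(e_\lambda)$ be an approximate unit for the compact operators on $F$. Strictness gives $\pi^{-1}(e_\lambda)\zeta\to\zeta$, so $e_\lambda\pi(\zeta\zeta^*)\to\pi(\zeta\zeta^*)$ in norm. Thus $\mathrm{id}_M$ is compact, and so is every element of $\mathscr B^a(M)$. ∎

*Proof of Theorem 1.1(2).* By Lemmas 3.1 and 7.2, $\vartheta$ and $\vartheta'$ are stably unitary cocycle conjugate exactly when, for some $M$, $\vartheta^M$ and $\vartheta'$ are stably unitary cocycle inner conjugate. By Theorem 5.1 and Lemma 7.1, this holds exactly when their product systems are Morita equivalent. Surjectivity follows from Part 1. ∎
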